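\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}{Fact}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\sym}{P_{\mathrm{sym}}}
\newcommand{\du}{\delta^{\mathrm{unif}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
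\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\title{Verification of Concurrent Quantum Protocols\\ from a Single Session}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum cryptographic protocols run many copies of a short interactive session and then test and process the results. An attacker may entangle the copies and interleave their messages adaptively. Behavioural equivalences for quantum process calculi compare fixed systems, while the postselection technique of quantum cryptography covers any number of copies but does not handle such interleavings.

We prove a postselection theorem for sessions with any number of messages under adaptive, physically admissible scheduling. It applies in particular to processes of the calculus lqCCS. For $n$ copies followed by permutation-symmetric processing, every attacker is matched, up to a polynomial factor, by one that runs the same single-session strategy against all copies, choosing between two such strategies with one control qubit. When the processing only counts outcomes, the factor is $\binom{n+k-1}{n}$ for $k$ outcomes, whatever the number of qubits and messages. Both the control qubit and a polynomial factor are necessary. The underlying result is a de~Finetti reduction for an arbitrary convex set of states, which we derive from the Cauchy--Leray formula of complex analysis.

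As consequences, asymptotic equivalence is decidable for finite-state counting coordinators, and so is negligibility of attacks on Presburger-definable properties. Moreover, a multi-pass protocol has the same asymptotic secret-key rate against concurrent attacks as against collective ones.
\end{abstract}

\noindent\textbf{Keywords:} quantum protocols, process calculi, schedulers, parameterised verification, de~Finetti reductions.

\section{Introduction}

A single run of a quantum cryptographic protocol offers little security. One transmitted qubit can be intercepted with a fair chance of going unnoticed, and one coin flip can be biased. Protocols therefore repeat a short \emph{session} many times. A \emph{coordinator} then checks the statistics of the outcomes and combines them. The claim to be verified is that the distance between this system and its specification vanishes as the number $n$ of sessions grows, for every attacker.

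Process calculi give a precise meaning to the words ``every attacker''. Ceragioli, Gadducci, Lomurno and Tedeschi~\cite{CGLT} show that the scheduler, which decides what happens next, must not depend on unmeasured quantum data. With such \emph{physically admissible} schedulers, they obtain a fully abstract bisimilarity for their calculus lqCCS, and it is a congruence for parallel composition. Congruence lifts an equivalence from one session to $n$. However, it says nothing when one session differs from its specification and only the whole system is secure. Checking that system directly has a cost exponential in $n$, and it settles only one value of $n$.

Quantum cryptography has a tool for this situation. The postselection technique of Christandl, K\"onig and Renner~\cite{CKR} reduces general attacks on a permutation-symmetric protocol to independent and identically distributed (i.i.d.) ones, at a polynomial cost. It treats the protocol as a channel to which the attacker supplies one joint input. Interactive sessions do not have this form. The attacker can obtain a qubit from one session, use it to answer a second, and let the reply decide when to resume a third.

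We prove that the reduction survives this concurrency. There are three main results.
\begin{enumerate}
\item After any concurrent attack, the symmetrised state of the sessions is dominated by a polynomial multiple of a fixed mixture of i.i.d.\ states, each produced by a legal attack on \emph{one} session (Theorem~\ref{thm:definetti}).
\item For symmetric coordinators, the best distinguishing advantage is attained up to a polynomial factor by a \emph{uniform} observer (Theorem~\ref{thm:cutoff}). Such an observer runs the sessions one after the other, and one control qubit is all it carries from one session to the next.
\item For coordinators that only count outcomes, the factor depends on the number of outcomes alone. Up to this factor, the advantage is the maximum of an explicit function over a convex set determined by one session (Theorem~\ref{thm:counting}). To our knowledge, this dimension-free bound is new even for sessions with a single message.
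\end{enumerate}
We apply them to decide properties of the whole family of systems, for all $n$ at once, and to determine the key rate of protocols in which qubits travel back and forth.

\paragraph{Synopsis.}
Section~\ref{sec:preview} illustrates the problem on a small protocol, and Section~\ref{sec:back} fixes notation. Section~\ref{sec:sessions} defines sessions and observers and connects them to lqCCS. Section~\ref{sec:dist} contains the main theorems. Section~\ref{sec:decide} gives decision procedures, and Section~\ref{sec:real} treats key generation. Earlier work is discussed in Section~\ref{sec:rel}, and Section~\ref{sec:conc} concludes. Complete proofs are in the appendices.

\paragraph{Remark.}
The sessions are identical, finite-dimensional and initially independent, and the coordinator acts after they end. There is one attacker, with no bound on its memory or computing power. Lemma~\ref{lem:single} is due to Kitaev. Lemma~\ref{lem:product} adapts a known product rule to adaptive schedules, and Lemma~\ref{lem:leray} restates a classical integral formula. We include their proofs so that the argument can be checked in one place.

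\section{Preview of the Reduction}\label{sec:preview}

The following session is the test used by Molina and Watrous to exhibit \emph{hedging}~\cite{MW}. Put $\theta=\pi/8$ and $\ket v=\cos\theta\,\ket{00}+\sin\theta\,\ket{11}$. Starting from $\ket{00}$, and omitting tags, it reads in lqCCS as
\[
\mathbf{Ping}=H(q_0).\,\mathit{CNOT}(q_0,q_1).\,c!q_1.\,c?x.\,M_v(q_0,x\triangleright y).\,\mathit{rec}!y.\,\mathbf 0_{q_0,x}.
\]
The process prepares the Bell state $\ket{\Phi^+}$, sends half of it, and waits for a qubit. It then tests whether its two qubits are in the state $\ket v$, and reports \emph{pass} or \emph{fail} to the coordinator on the private channel $\mathit{rec}$. In the examples we require the attacker to return a qubit.

\begin{example}[One session]\label{ex:one}
An attacker can produce exactly those two-qubit states whose first marginal is $I/2$. Let
\[
Z=(\cos\theta+\sin\theta)\operatorname{diag}(\cos\theta,\sin\theta).
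\]
Since $\bra v Z^{-1}\otimes I\ket v=1$, we have $Z\otimes I\succeq\kb vv$. The probability of passing is therefore at most $\tr Z/2=\cos^2\theta$. The kernel of $Z\otimes I-\kb vv$ is spanned by $(Z^{-1}\otimes I)\ket v$, which is proportional to $\ket{\Phi^+}$. So the bound is attained by $\ket{\Phi^+}$ and by no other state.
\end{example}

\begin{example}[Two sessions]\label{ex:two}
Let the attacker collect the travelling qubits of two sessions, change the sign of their $\ket{00}$ component, and return them. The amplitudes for two passes and for two failures are then $\pm\frac12(\sin2\theta-\cos2\theta)=0$. Exactly one session passes. Given that the first fails, the second passes with certainty, which no attack on a single session achieves.
\end{example}

One therefore cannot analyse the sessions in turn, conditioning each on the outcomes of the others. Nevertheless, our results show that such effects are worth at most a polynomial factor. Suppose that $n$ copies of $\mathbf{Ping}$ are run and a sample of the outcomes is checked. If the pass rate is close to $\cos^2\theta$, then each remaining copy yields about $0.60$ secret bits, against every concurrent attacker. The only calculation specific to the protocol is that of Example~\ref{ex:one}; see Example~\ref{ex:key}.

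\section{Background}\label{sec:back}

All spaces are complex and finite-dimensional, and logarithms in entropies are binary. We write $A^*$ for the adjoint, $\succeq$ for the positive semidefinite order, and $\|\cdot\|_1$ for the trace norm. A \emph{contraction} has operator norm at most one. A \emph{channel} is a completely positive trace-preserving map. A sequence is \emph{negligible} if it is $o(n^{-c})$ for every $c$. The next two facts are in~\cite[Chapters 2 and 3]{Wat}.

\begin{fact}\label{fact:pur}
Two purifications of a state are related by an isometry between the purifying spaces, after enlarging the target if necessary. Every extension of a state is obtained from a purification by a channel on the purifying space. Channels do not increase the trace norm.
\end{fact}

\begin{fact}\label{fact:fid}
For $P,Q\succeq0$,
\[
\|\sqrt Q\sqrt P\|_1=\inf_{A\succ0}\tfrac12\bigl(\tr PA+\tr QA^{-1}\bigr).
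\]
Moreover, $\left(\begin{smallmatrix}P&Y\\Y^*&Q\end{smallmatrix}\right)\succeq0$ if and only if $Y=\sqrt P\,L\sqrt Q$ for a contraction $L$.
\end{fact}

We also use Sion's minimax theorem~\cite{Sion}: for a continuous convex--concave function on a product of convex sets, one of them compact, infimum and supremum can be exchanged.

For a vector space $\VV$, the map $\sym$ averages a tensor in $\VV^{\otimes n}$ over all permutations of the factors. If $\dim\VV=k$, its range has dimension
\[
g(n,k)=\binom{n+k-1}{n}\le(n+1)^{k-1}.
\]
For an operator $\omega$ on $\cH^{\otimes n}$, we write $\bar\omega$ for its average over permutations of the factors.

\section{Sessions and Admissible Observers}\label{sec:sessions}

\subsection{The Model}

A session comprises all the honest parties of one run. We keep their discarded qubits and measurement environments in its memory, so that each step is an isometry. By Stinespring dilation this covers every finite interactive quantum strategy~\cite{GW,CDP}.

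\begin{definition}[Session]
A \emph{session} with $r$ rounds consists of a message space $\cM$, memory spaces $\cH_0=\CC,\cH_1,\dots,\cH_r=\cH$, isometries
\[
V_j:\cH_{j-1}\otimes\cM\to\cH_j\otimes\cM\qquad(1\le j\le r),
\]
and a channel $\Gamma$ from $\cH$ to a \emph{record} register. The record is \emph{classical} if $\Gamma$ is a measurement with a finite outcome set $X$ and effects $(\Gamma_x)_{x\in X}$. We put $d=\dim\cH$.
\end{definition}

The observer plays the roles of both context and scheduler. It is admissible in that every scheduling decision is the outcome of a measurement on systems it holds.

\begin{definition}[Observer]
An \emph{observer} of $n$ copies of a session holds $\cM$ and a private register, initially in a pure state. It makes $nr$ steps. In each step it applies a measurement $(W_i)_i$, with $\sum_iW_i^*W_i=I$, to its registers. The measurement may depend on the earlier outcomes, and $i$ ranges over the unfinished copies. On outcome $i$, copy $i$ applies its next isometry to its memory and $\cM$.

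Let $\Psi_{\mathbf i}$ be the unnormalised vector reached along the sequence of outcomes $\mathbf i$. The \emph{final vector} is $\Psi=\sum_{\mathbf i}\Psi_{\mathbf i}\otimes\ket{\mathbf i}\in\cH^{\otimes n}\otimes E$, where $E$ collects everything the observer holds. The observer may finish with an isometry on $E$. We write $\cS_n$ for the set of states $\tr_E\kb\Psi\Psi$ obtained in this way, and $\cS=\cS_1$.
\end{definition}

General instruments are covered by storing their extra Kraus indices in the private register. We give the observer the coherent superposition of all schedules, which only strengthens our upper bounds. All the attacks that we construct use a fixed schedule.

Processes of lqCCS fit this model. In~\cite{CGLT}, a process is tested by placing it in a context, applying a sequence of schedulers, and observing the probability mass that survives.

\begin{proposition}\label{prop:lqccs}
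Let $\langle\rho,P\rangle$ be a closed, well-typed, deterministic lqCCS configuration, where $\rho$ is the state of the qubits owned by $P$ and classical channels carry finitely many values. Suppose that $P$ outputs at most once on a channel $\mathit{rec}$, and regard this output as a silent move that sets the record. One can construct a session with the following property. Take $n$ copies of the configuration with disjoint tags and qubits, an initially independent context, and a sequence of schedulers. Then the surviving mass is the probability that some observer of $n$ copies of the session accepts.
\end{proposition}

Our observers are stronger than these tests, since they see whether a move was refused and can choose the next move accordingly.

\subsection{Reachable States}

For a compact convex set $\cS$ of states and $A\succeq0$, let $h(A)=\max_{\sigma\in\cS}\tr\sigma A$.

\begin{lemma}[Kitaev~\cite{Kit}]\label{lem:single}
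The set $\cS$ of a session consists of the operators $\sigma_r$ for which the constraints
\begin{equation}\label{eq:sdp}
\sigma_0=1,\qquad \tau_j\succeq0,\qquad\tr_\cM\tau_j=\sigma_{j-1},\qquad\sigma_j=\tr_\cM V_j\tau_jV_j^*\qquad(1\le j\le r)
\end{equation}
have a solution. It is compact and convex. Every purification of an element of $\cS$ is the final vector of an observer, up to enlarging $E$. For $A\succeq0$, the value $h(A)$ is the infimum of $Z_0$ over all \emph{certificates}, that is, sequences of operators $Z_j\succeq0$ on $\cH_j$ with
\[
Z_r=A,\qquad Z_{j-1}\otimes I\succeq V_j^*(Z_j\otimes I)V_j.
\]
\end{lemma}

\begin{lemma}[Product Inequality]\label{lem:product}
For $\omega\in\cS_n$ and $A_1,\dots,A_n\succeq0$,
\[
\tr\omega(A_1\otimes\dots\otimes A_n)\le h(A_1)\cdots h(A_n).
\]
\end{lemma}

\begin{proofsketch}
Choose a certificate for each copy. The expectation of the tensor product of their current entries cannot increase, whichever copy is scheduled.
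\end{proofsketch}

This is the only point at which we reason about schedules.

\section{Distances between Concurrent Systems}\label{sec:dist}

\subsection{A de Finetti Reduction for Convex Sets}

Lemma~\ref{lem:product} concerns product observables only. The next theorem turns it into an operator inequality.

\begin{theorem}[De Finetti Reduction]\label{thm:definetti}
Let $\cS$ be any non-empty compact convex set of states on $\CC^d$, and let $g=g(n,d^2)$. There are $m\le g$ states $\sigma_j\in\cS$ and probabilities $p_j$ such that
\[
\bar\omega\preceq g^2\sum_{j=1}^mp_j\,\sigma_j^{\otimes n}
\]
for every state $\omega$ on $(\CC^d)^{\otimes n}$ that satisfies
\begin{equation}\label{eq:P}
\tr\omega A^{\otimes n}\le h(A)^n\qquad\text{for all }A\succeq0.
\end{equation}
In particular, for the set $\cS$ of a session, the bound holds for every $\omega\in\cS_n$.
\end{theorem}

The hypothesis is necessary up to the polynomial factor, since the conclusion implies $\tr\omega A^{\otimes n}\le g^2h(A)^n$.

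The usual postselection proof writes $\sym$ as an average over all pure states, and so loses track of $\cS$. We use a version of that identity which holds for every norm, with the same constant.

\begin{lemma}[Cauchy--Leray Formula]\label{lem:leray}
Let $\VV$ be a complex normed space of dimension $k\ge1$. For each $n$ there are finitely many vectors $z_j\in\VV$ and functionals $c_j\in\VV^*$, all of norm at most one, and probabilities $p_j$, such that
\[
\sym w=g(n,k)\sum_jp_j\;c_j^{\otimes n}(w)\;z_j^{\otimes n}\qquad\text{for all }w\in\VV^{\otimes n}.
\]
\end{lemma}

\begin{proof}[Proof sketch of Theorem~\ref{thm:definetti}]
Give the $d\times d$ matrices the norm whose unit ball is $\{G:GG^*\preceq\sigma\text{ for some }\sigma\in\cS\}$. A minimax argument and~\eqref{eq:P} show that $|c^{\otimes n}(\sqrt{\bar\omega})|\le1$ whenever $\|c\|\le1$. Lemma~\ref{lem:leray} then writes $\sqrt{\bar\omega}$ as a combination of powers $G_j^{\otimes n}$ with total weight at most $g$. Multiplying by the adjoint gives the result.
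\end{proof}

\subsection{Uniform Observers Suffice}

A \emph{coordinator} is a channel from the $n$ records to an output register. We compare two coordinators $K$ and $K'$, typically an implementation and its ideal version, in which a computed key is replaced by a fresh one. Put $\Delta=(K-K')\circ\Gamma^{\otimes n}$. The observer receives the output, so its \emph{advantage} is
\[
\tfrac12\bigl\|(\Delta\otimes\id_E)(\kb\Psi\Psi)\bigr\|_1.
\]
The \emph{distance} $\delta_n$ is the supremum of the advantage over all observers.

\begin{definition}[Symmetric Coordinators]
The pair $K,K'$ is \emph{symmetric} if, for every permutation $\pi$ of the records, there is a unitary $J_\pi$ on the output such that $K(\pi\rho\pi^*)=J_\pi K(\rho)J_\pi^*$ and $K'(\pi\rho\pi^*)=J_\pi K'(\rho)J_\pi^*$ for all $\rho$.
\end{definition}

Any pair becomes symmetric if both coordinators first shuffle the records at random and output the permutation used.

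\begin{definition}[Uniform Observer]
Take two observers of a single session, with final vectors $\psi$ and $\psi'$. The associated \emph{uniform observer} prepares a control qubit in the state $\ket+$. It runs the $n$ sessions one after the other, each with a fresh register, applying the first or the second strategy according to the control. Its final vector is
\[
\tfrac1{\sqrt2}\bigl(\psi^{\otimes n}\otimes\ket0+\psi'^{\otimes n}\otimes\ket1\bigr).
\]
We write $\du_n$ for the supremum of the advantage over uniform observers.
\end{definition}

As for collective attacks, the final measurement may act jointly on all the stored registers.

\begin{theorem}[Reduction to One Session]\label{thm:cutoff}
For every session and every symmetric pair of coordinators,
\[
\du_n\le\delta_n\le g(n,d^2)^2\,\du_n.
\]
Hence, for a fixed session and any sequence of symmetric pairs, $\delta_n$ is negligible if and only if $\du_n$ is, and the two have the same exponential rate of decay.
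\end{theorem}

\begin{proofsketch}
By symmetry we may give the observer a purification of $\bar\omega$. The expansion of $\sqrt{\bar\omega}$ writes this vector as a combination of i.i.d.\ final vectors. Each cross term of its density operator is an off-diagonal block of the state of a uniform observer.
\end{proofsketch}

\subsection{A Bound Independent of the Dimension}

The factor in Theorem~\ref{thm:cutoff} has a degree that grows with the memory of the session. For coordinators that only count, this dependence disappears.

Let the record be classical, with $k=|X|$. A \emph{counting coordinator} has a classical output whose distribution depends only on how often each $x\in X$ occurs among the records. For two such coordinators and an output $o$, let
\[
\varphi_o(x_1,\dots,x_n)=\Pr[K(x_1,\dots,x_n)=o]-\Pr[K'(x_1,\dots,x_n)=o].
\]
We view $\varphi_o$ as a linear form on $(\CC^X)^{\otimes n}$. Thus $\varphi_o(z^{\otimes n})=\sum_{\mathbf x}\varphi_o(\mathbf x)\,z_{x_1}\cdots z_{x_n}$ is a polynomial in $k$ variables. The session enters through the compact convex set
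\[
\cZ=\Bigl\{(\tr\Gamma_xY)_{x\in X}\ :\ \begin{pmatrix}\sigma&Y\\Y^*&\sigma'\end{pmatrix}\succeq0\ \text{ for some }\sigma,\sigma'\in\cS\Bigr\}\subseteq\CC^X,
\]
which does not depend on $n$.

\begin{theorem}[Dimension-Free Reduction]\label{thm:counting}
For counting coordinators, let
\[
D_n=\max_{z\in\cZ}\ \tfrac12\sum_o|\varphi_o(z^{\otimes n})|.
\]
Then
\[
D_n\le\du_n\le\delta_n\le\binom{n+k-1}{n}\,D_n.
\]
An advantage of $D_n$ is achieved by a uniform observer that keeps only its control qubit.
\end{theorem}

\begin{proofsketch}
Apply Lemma~\ref{lem:leray} to the span of $\cZ$, with unit ball $\cZ$. The tensor $w$ is the correlation between the records and the observer's final measurement.
\end{proofsketch}

With a binary record the loss is $n+1$, however long and complex the session is. The following examples show that neither a polynomial loss nor the control qubit can be avoided.

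\begin{example}[The loss is necessary]
The session receives a $k$-level system and records its value in the standard basis. The coordinator $K$ outputs $1$ if all $k$ values occur equally often, and $0$ otherwise. The coordinator $K'$ always outputs $0$. The advantage is the probability that $K$ outputs $1$, so $\delta_n=1$ when $k$ divides $n$. Under a uniform observer the records follow a mixture of two i.i.d.\ laws. By Stirling's formula, $\du_n=O(n^{-(k-1)/2})$.
\end{example}

\begin{example}[The control qubit is necessary]
The session receives a qubit and measures it with effects $\Gamma_x=\frac12\kb{e_x}{e_x}$, where $\ket{e_x}=(\ket0+i^x\ket1)/\sqrt2$ and $x\in\{0,1,2,3\}$. Then $\sum_xi^x\Gamma_x=\kb01$. The coordinator $K$ outputs a sign with expectation $\operatorname{Re}i^{x_1+\dots+x_n}$, and $K'$ outputs a fair sign. The expected output of $K$ is given by the observable
\[
\tfrac12\bigl(\kb01^{\otimes n}+\kb10^{\otimes n}\bigr).
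\]
The input $(\ket{0\dots0}+\ket{1\dots1})/\sqrt2$ shows that $\delta_n\ge1/4$. An i.i.d.\ attacker that sends the state $\rho$, and keeps its purification, has advantage at most
\[
\tfrac12\bigl\|\sqrt\rho\,\kb01\sqrt\rho\bigr\|_1^n=\tfrac12(\rho_{00}\rho_{11})^{n/2}\le2^{-n-1}.
\]
\end{example}

\section{Deciding Asymptotic Properties Through a Single Session}\label{sec:decide}

In this section the record is classical, and the session is given by matrices with algebraic entries. By Lemma~\ref{lem:single}, the sets $\cS$ and $\cZ$ then have explicit first-order definitions over the real field, whose theory is decidable~\cite{Tar}.

A \emph{finite-state counting coordinator} is a probabilistic automaton with rational probabilities. It reads the records in order and outputs a label of its last state, and the law of this label does not depend on the order. One automaton defines a coordinator for every $n$. For instance, one may ask whether the parity of $n$ interactive coin flips approaches a fair coin that is independent of the attacker.

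\begin{theorem}[Asymptotic Equivalence]\label{thm:decide}
Given a session and two finite-state counting coordinators, it is decidable whether $\delta_n\to0$. If so, then $\delta_n\le2^{-\Omega(n)}$.
\end{theorem}

\begin{proofsketch}
The polynomial $\varphi_o(z^{\otimes n})$ is a matrix coefficient of $A_o(z)^n$, where $A_o(z)$ is linear in $z$. After minimising this representation, the condition is that $A_o(z)$ has spectral radius below one on all of $\cZ$.
\end{proofsketch}

Statistical tests need unbounded counters. For a set $L\subseteq\NN^X$ of bad count vectors, let $a_n(L)$ be the supremum, over observers of $n$ copies, of the probability that the counts lie in $L$.

\begin{theorem}[Counting Properties]\label{thm:presburger}
Given a session and a set $L$ definable in Presburger arithmetic, it is decidable whether $a_n(L)$ is negligible. Either $a_n(L)\le2^{-\Omega(n)}$, or i.i.d.\ attacks succeed with probability $\Omega(n^{-k})$ for infinitely many $n$.
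\end{theorem}

This second theorem needs only the product inequality.

\section{Toward Real-World Protocols}\label{sec:real}

Key distribution hashes the records, so its coordinator does more than count. With a public shuffle, Theorem~\ref{thm:cutoff} applies, but its factor is large. For the entropy that governs hashing, the factor can be removed entirely.

Let each record be a pair $(s,u)\in S\times U$ of a secret and a public value. Given $\omega\succeq0$ on $\cH^{\otimes n}$ with a purification $\Psi$, the observer's unnormalised state on records $(\mathbf s,\mathbf u)$ is
\[
\rho_{\mathbf s,\mathbf u}=\tr_{\cH^{\otimes n}}\bigl[(\Gamma_{s_1,u_1}\otimes\dots\otimes\Gamma_{s_n,u_n}\otimes I)\kb\Psi\Psi\bigr].
\]
Fix $\alpha>1$, put $\beta=(\alpha-1)/\alpha$, and fix weights $w:U\to(0,\infty)$. Define
\[
N_\alpha\bigl((\rho_s)_s\bigr)=\inf_{\tau\succ0,\ \tr\tau=1}\Bigl(\sum_s\tr\bigl(\tau^{-\beta/2}\rho_s\tau^{-\beta/2}\bigr)^\alpha\Bigr)^{1/\alpha},
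\]
\[
Q(\omega)=\sum_{\mathbf u}w(u_1)\cdots w(u_n)\,N_\alpha\bigl((\rho_{\mathbf s,\mathbf u})_{\mathbf s}\bigr).
\]
For a normalised family, $N_\alpha=2^{-\beta H^\uparrow_\alpha(S|E)}$, where $H_\alpha^\uparrow$ is the optimised sandwiched R\'enyi entropy~\cite{Tom}. The quantity $Q$ is the exponential form of the weighted entropy of Van Himbeeck and Brown; see~\cite{AT}.

\begin{theorem}[Entropy under Interleaving]\label{thm:entropy}
For every session and every $n$,
\[
\sup_{\omega\in\cS_n}Q(\omega)=\Bigl(\sup_{\sigma\in\cS}Q(\sigma)\Bigr)^n.
\]
In particular, the infimum of $H^\uparrow_\alpha(S^n|U^nE)$ over concurrent observers is exactly $n$ times its infimum for one session.
\end{theorem}

\begin{proofsketch}
Theorem~\ref{thm:definetti} gives the upper bound with a polynomial factor. Applying it to many independent repetitions of the whole attack removes the factor.
\end{proofsketch}

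Let $F$ be a non-empty closed convex set of distributions on $U$. The \emph{key coordinator} with rate $R\ge0$ outputs $\mathbf u$, and aborts unless the frequencies of $\mathbf u$ lie in $F$. Otherwise it draws $f:S^n\to\{0,1\}^{\lfloor Rn\rfloor}$ from a family with uniform, pairwise independent values, and outputs $f$ and $f(\mathbf s)$. Its specification outputs a fresh uniform string in place of $f(\mathbf s)$.

For $\sigma\in\cS$, let $p_\sigma$ be the law of $u$. Let $\eta(\sigma)$ be the von Neumann entropy $H(S|UE)$, with $E$ purifying $\sigma$.

\begin{corollary}[Key Rate]\label{cor:key}
Let $R(F)=\inf\{\eta(\sigma):\sigma\in\cS,\ p_\sigma\in F\}$. If $R<R(F)$, the distance between the key coordinator and its specification is $2^{-\Omega(n)}$. If $R>\eta(\sigma)$ for some $\sigma\in\cS$ with $p_\sigma$ in the interior of $F$ within the simplex, the distance tends to $1$.
\end{corollary}

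The corollary concerns secrecy; bits disclosed for error correction are subtracted from the rate as usual. It covers two-way and multi-pass protocols, in which the same party both receives and sends qubits. There is no need to complete one session before the next begins.

\begin{example}[Secret bits from $\mathbf{Ping}$]\label{ex:key}
Let $s$ be the outcome of the test. Let $u=s$ with probability $\gamma>0$, and let $u$ be blank otherwise. Let $F_\varepsilon$ require the frequency of $u=\mathit{pass}$ to be at least $\gamma(\cos^2\theta-\varepsilon)$. By Example~\ref{ex:one} and compactness, the states compatible with $F_\varepsilon$ converge to $\kb{\Phi^+}{\Phi^+}$ as $\varepsilon\to0$. This state is pure, so the observer is independent of it. Writing $h_2$ for the binary entropy, we get
\[
\lim_{\varepsilon\to0}R(F_\varepsilon)=(1-\gamma)\,h_2(\cos^2\theta)\approx0.60\,(1-\gamma).
\]
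\end{example}

\section{Related Works}\label{sec:rel}

\subsection{Process Calculi and Interactive Strategies}

The calculus lqCCS and the case for admissible schedulers come from~\cite{POPL,CGLT}. Those papers study exact equivalence of given processes, and~\cite{CGLT} also analyses two named attacks on a coin-flipping protocol. Approximate bisimulations for qCCS appear in~\cite{FY,Kub} and are applied there to BB84. Abdulla et al.~\cite{Abd} verify parameterised families of circuits, without an interactive attacker.

Our sessions are the strategies of Gutoski and Watrous~\cite{GW}, or the combs of~\cite{CDP}. The product inequality for parallel runs follows from the product rules of Mittal and Szegedy~\cite{MS}. Molina and Watrous~\cite{MW} showed that independent play is not optimal for threshold conditions. Concentration bounds for such conditions were later obtained from the product rule~\cite{Hor,Mol}. Theorem~\ref{thm:presburger} builds on the same idea. Distinguishing advantages involve cancellations and quantum side information, which these bounds do not address.

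\subsection{De Finetti Reductions}

The postselection technique is from~\cite{CKR}, as is the step of passing to a purification of the symmetrised state. Fawzi and Renner~\cite{FR} and Nahar et al.~\cite{Nah} allow a fixed marginal, which covers prepare-and-measure protocols. Ye, Bergh and Datta~\cite{YBD} give de~Finetti theorems for channels. Theorem~\ref{thm:definetti} allows any convex set satisfying~\eqref{eq:P}, including the nested constraints~\eqref{eq:sdp}. Our constant is the square of the one in~\cite{CKR}.

Lancien and Winter~\cite{LW} treat general constraints by a mixture over all states, weighted by fidelity. In Theorem~\ref{thm:definetti}, every state of the mixture satisfies the constraint exactly. Costa, Barrett and Shrapnel~\cite{CBS} prove a representation theorem for infinitely exchangeable causal processes. A condition like~\eqref{eq:P} is central to the asymptotic equipartition theorem of Fang, Fawzi and Fawzi~\cite{FFF}.

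Lemma~\ref{lem:leray} is the Cauchy--Fantappi\`e--Leray formula for convex domains~\cite{Ler,APS}, restricted to homogeneous polynomials. It implies that the symmetric injective and projective tensor norms differ by at most $g(n,k)$. Finski~\cite{Fin} proved that they differ subexponentially; see also~\cite{DGR} on polarization constants. We do not know of an earlier use of the formula for quantum protocols.

\subsection{Entropy Accumulation and Two-Way Protocols}

Entropy accumulation~\cite{DFR,MFSR} requires a sequential structure. The marginal-constrained version of Arqand and Tan~\cite{AT} lifts this requirement for prepare-and-measure protocols, but it has no secret memory between steps. Two-way protocols have been treated by methods specific to their form~\cite{BLMR,ZZLS}.

The closest result to Theorem~\ref{thm:entropy} is that of Fawzi, Kochanowski, Rouz\'e and Van Himbeeck~\cite{FKRV}, who prove additivity for channels with linearly constrained inputs. Encoding the causality of the observer as such a constraint should give a second proof of Theorem~\ref{thm:entropy}. We therefore present that theorem as an application of the reduction. Deriving additivity from postselection is also a known method; see~\cite{BLS}.

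\section{Conclusion}\label{sec:conc}

Against symmetric coordinators, adaptive interleaving and entanglement across sessions give an attacker at most a polynomial gain over two single-session strategies and one control qubit. For counting coordinators the gain is bounded by the number of count vectors. Asymptotic equivalence, counting properties and key rates can thus be studied on the semidefinite description of one lqCCS process.

\paragraph{Future Work.}
We do not know whether Theorem~\ref{thm:cutoff} holds with a factor that depends only on the size of the record. Theorem~\ref{thm:counting} also applies to coordinators with unbounded counters, but we have not shown that their asymptotic equivalence is decidable. Finally, several attackers that cannot communicate lie outside our model.

\appendix

\section{Proofs about Sessions}

\begin{proof}[Proof of Proposition~\ref{prop:lqccs}]
The memory holds the current term, a record initially set to $\bot$, and one qubit register for each of finitely many local qubit names. Finitely many names suffice, because $P$ receives boundedly many qubits and the observer can translate global names into local ones injectively. Only finitely many terms are then reachable.

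A request is either a scheduler $s$, or a pair $(s,c?v)$ accompanied by the qubit if $v$ is a qubit name, or \emph{idle}. The session measures the classical part of the request. A request $s$ matches a non-input transition with scheduler $s$, and a request $(s,c?v)$ matches the corresponding input transition. By determinism, at most one transition of the current term matches.

If none matches, the session answers \emph{refused}, returns any offered qubit, and leaves its term and qubits unchanged. Otherwise it performs the prescribed operation or measurement, updates the term, and answers with the label and any qubit sent. An output on $\mathit{rec}$ is stored and answered by the silent label. This defines a channel. We dilate it with a fresh environment in each round, and let the first round also prepare a purification of $\rho$.

A refused request stays refused until the term changes, and the term changes at most as often as $P$ has prefixes. Hence a computable number $r$ of rounds suffices, and idle requests fill the unused ones.

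The observer simulates the context in its private register and processes the schedulers in order. A scheduler belonging to one component is sent to it as a request, and must produce a silent move. For a synchronisation between two components, the observer sends a plain request to the first. If it obtains an output, it offers the matching input to the second. If the first request is refused, it tries with the roles exchanged. This is faithful because, by determinism, a tag that enables an input enables no other kind of move. The observer rejects as soon as a scheduled move fails. The accepted branches are exactly those that survive in the lifted semantics of~\cite{CGLT}, with the same weights.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
For a given observer, let $\tau_j$ be the state of $\cH_{j-1}\otimes\cM$ just before $V_j$ is applied. The observer does not act on the memory, so~\eqref{eq:sdp} holds.

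Conversely, take a solution of~\eqref{eq:sdp}, and suppose inductively that the global vector purifies $\sigma_{j-1}$. A purification of $\tau_j$ also purifies $\sigma_{j-1}$. By Fact~\ref{fact:pur}, an observer with a large enough register can reach it by a unitary. After $V_j$, the global vector purifies $\sigma_j$. A final isometry gives any desired purification of $\sigma_r$. The solutions of~\eqref{eq:sdp} form a compact convex set, since every $\tau_j$ has trace one.

Thus $h(A)$ is the value of a feasible semidefinite program in $\tau_1,\dots,\tau_r$. Its dual minimises $Z_0$ over Hermitian sequences satisfying the certificate inequalities. The dual is strictly feasible: take rapidly increasing multiples of $I$ for $Z_{r-1},\dots,Z_0$. So the two values agree. Finally, $A\succeq0$ implies $Z_j\succeq0$ for every dual solution, by downward induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
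Choose a certificate $(Z^{(i)}_j)_j$ for each $A_i$. For a partial schedule $\mathbf i$ in which copy $i$ occurs $j_i$ times, put $Z_{\mathbf i}=\bigotimes_iZ^{(i)}_{j_i}$. Let
\[
v_t=\sum_{|\mathbf i|=t}\bra{\Psi_{\mathbf i}}Z_{\mathbf i}\otimes I\ket{\Psi_{\mathbf i}}.
\]
The next measurement acts only on the observer's registers. So the term for $\mathbf i$ equals the sum over $i$ of the expectations of $Z_{\mathbf i}\otimes I$ in $W_i\Psi_{\mathbf i}$. Tensor the certificate inequality for copy $i$ with the positive entries of the other copies. This shows that the $i$th expectation is at least $\bra{\Psi_{\mathbf ii}}Z_{\mathbf ii}\otimes I\ket{\Psi_{\mathbf ii}}$. Hence $v_{t+1}\le v_t$, and
\[
\tr\omega(A_1\otimes\dots\otimes A_n)=v_{nr}\le v_0=\prod_iZ_0^{(i)}.
\]
Take the infimum over the certificates.
\end{proof}

\section{Proofs about Symmetric Tensors}

\begin{proof}[Proof of Lemma~\ref{lem:leray}]
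The case $k=1$ is immediate, so let $k\ge2$. Identify $\VV$ with $\CC^k$, writing vectors as columns and functionals as rows. Let $N$ be the norm, $N_*$ its dual, and $g=g(n,k)$. Put
\[
\mathcal K_N=\{zc:N(z)\le1,\ N_*(c)\le1\}.
\]
We must show that $\sym/g$ lies in the convex hull of $\{\Pi^{\otimes n}:\Pi\in\mathcal K_N\}$. This hull is compact.

\emph{Reduction to smooth norms.} If $N/\lambda\le N'\le\lambda N$, then $\mathcal K_{N'}\subseteq\lambda^2\mathcal K_N$. Norms of the form $N'(z)=(\sum_j|c_jz|^{2p})^{1/2p}$, with $p$ a large integer and $(c_j)$ a fine finite net of the dual sphere, achieve any $\lambda>1$. We may therefore assume that $N$ is smooth away from $0$.

\emph{A map into the idempotents.} For $z\ne0$, let $c(z)$ be the row of Wirtinger derivatives $\partial\log N^2/\partial z_j$. Differentiating $N(\lambda z)^2=|\lambda|^2N(z)^2$ in $\lambda$ and in $z$ gives
\[
c(z)z=1,\qquad c(\lambda z)=c(z)/\lambda.
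\]
The real derivative of $N$ at $z$ in a direction $y$ is $N(z)\operatorname{Re}(c(z)y)$. By the triangle inequality it is at most $N(y)$. Rotating the phase of $y$ gives $N(z)N_*(c(z))\le1$. Therefore
\[
\Pi_N([z])=z\,c(z)
\]
defines a smooth map from the projective space $\mathbb P^{k-1}$ to the set $\mathcal I$ of rank-one idempotent matrices, with values in $\mathcal K_N$. The maps for two smooth norms are homotopic in $\mathcal I$, through $z\bigl(tc(z)+(1-t)c'(z)\bigr)$ for $0\le t\le 1$.

\emph{An integral that does not depend on the norm.} A rank-one idempotent is determined by a line and a complementary hyperplane, so $\mathcal I$ is a complex manifold of dimension $2(k-1)$. It carries the holomorphic $2$-form $\Omega=-i\tr(\Pi\,d\Pi\wedge d\Pi)$. For a holomorphic function $f$ on $\mathcal I$, the form $f\,\Omega^{k-1}$ is holomorphic of top degree, and hence closed. By Stokes' theorem and the homotopy above,
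\begin{equation}\label{eq:inv}
\int_{\mathbb P^{k-1}}(f\circ\Pi_N)\,\Omega_N^{k-1}\quad\text{does not depend on }N,
\end{equation}
where $\Omega_N$ is the pullback of $\Omega$ along $\Pi_N$.

\emph{Positivity.} Choose a local holomorphic lift $z$ of $[z]$, and put $a=c\,dz=\partial\log N^2$. From $cz=1$ we get $(dc)z=-a$, and so
\[
c\,d\Pi_N=ac+dc,\qquad(d\Pi_N)z=dz-za.
\]
Since $a\wedge a=0$,
\[
\tr(\Pi_N\,d\Pi_N\wedge d\Pi_N)=(ac+dc)\wedge(dz-za)=dc\wedge dz=da=-\partial\bar\partial\log N^2.
\]
Thus $\Omega_N=i\partial\bar\partial\log N^2$. The function $\log N$ is continuous away from $0$ and is a supremum of functions $\log|c'z|$, so it is plurisubharmonic. Hence $\Omega_N$ is a semipositive $(1,1)$-form, and $\Omega_N^{k-1}$ is a non-negative measure.

\emph{Evaluation.} For the Euclidean norm, $\Pi_N([z])$ is the orthogonal projector onto $z$, and $\Omega_N^{k-1}$ is a positive multiple of the unitarily invariant probability measure. By~\eqref{eq:inv} with $f=1$, the total mass is the same for every $N$. Let $\mu_N$ be the normalised measure. Taking for $f$ the entries of $\Pi^{\otimes n}$, we find that $\int\Pi_N^{\otimes n}\,d\mu_N$ does not depend on $N$. For the Euclidean norm it equals $\sym/g$, by Schur's lemma. So $\sym/g$ is an average of operators $\Pi^{\otimes n}$ with $\Pi\in\mathcal K_N$.
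\end{proof}

\section{Proofs about Distances}

Throughout, $\cS$ is a non-empty compact convex set of states on $\cH$, and $\omega$ is a state satisfying~\eqref{eq:P}. Then $\bar\omega$ satisfies~\eqref{eq:P} as well.

Let $\Pi^\perp$ project onto the common kernel of the states in $\cS$. Applying~\eqref{eq:P} to $A=I+t\Pi^\perp$ and letting $t\to\infty$ shows that $\omega$ vanishes on this kernel in each factor. We may therefore replace $\cH$ by its orthogonal complement, which can only decrease $d$. By convexity, \emph{we may assume that $\cS$ contains a positive definite state}.

\begin{lemma}\label{lem:mult}
Let $B$ be any operator on $\cH$, let $\Psi\in\cH^{\otimes n}\otimes E$ purify $\omega$, and let $L$ be a contraction on $E$. Then
\begin{align}
|\tr B^{\otimes n}\sqrt\omega\,|&\le\Bigl(\max_{\sigma\in\cS}\|B\sqrt\sigma\|_1\Bigr)^n,\label{eq:m1}\\
|\bra\Psi B^{\otimes n}\otimes L\ket\Psi|&\le\Bigl(\max_{\sigma,\sigma'\in\cS}\|\sqrt{\sigma'}B\sqrt\sigma\|_1\Bigr)^n.\label{eq:m2}
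\end{align}
\end{lemma}

\begin{proof}
For $\sigma,\sigma'\succeq0$, Fact~\ref{fact:fid} with $P=\sigma$ and $Q=B^*\sigma'B$ gives
\[
\|\sqrt{\sigma'}B\sqrt\sigma\|_1=\inf_{A\succ0}\tfrac12\bigl(\tr\sigma A+\tr\sigma'BA^{-1}B^*\bigr).
\]
The expression being minimised is convex in $A$ and affine in $(\sigma,\sigma')$. Apply the minimax theorem, first with $\sigma'=I$ and then with $\sigma'\in\cS$:
\begin{align*}
\max_\sigma\|B\sqrt\sigma\|_1&=\inf_{A\succ0}\tfrac12\bigl(h(A)+\tr BA^{-1}B^*\bigr),\\
\max_{\sigma,\sigma'}\|\sqrt{\sigma'}B\sqrt\sigma\|_1&=\inf_{A\succ0}\tfrac12\bigl(h(A)+h(BA^{-1}B^*)\bigr).
\end{align*}
For any $A\succ0$, write $B=(BA^{-1/2})A^{1/2}$. The Cauchy--Schwarz inequality and~\eqref{eq:P} give
\begin{align*}
|\tr B^{\otimes n}\sqrt\omega\,|^2&\le(\tr BA^{-1}B^*)^n\,\tr\omega A^{\otimes n}\le\bigl(h(A)\,\tr BA^{-1}B^*\bigr)^n,\\
|\bra\Psi B^{\otimes n}\otimes L\ket\Psi|^2&\le\tr\omega(BA^{-1}B^*)^{\otimes n}\,\tr\omega A^{\otimes n}\le\bigl(h(A)\,h(BA^{-1}B^*)\bigr)^n.
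\end{align*}
Bound each geometric mean by the arithmetic mean, and take the infimum over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definetti}]
For operators $G_j$ and probabilities $p_j$ we have
\begin{equation}\label{eq:cs}
\Bigl(\sum_jp_jG_j\Bigr)\Bigl(\sum_jp_jG_j\Bigr)^*\preceq\sum_jp_jG_jG_j^*,
\end{equation}
because the difference is $\frac12\sum_{i,j}p_ip_j(G_i-G_j)(G_i-G_j)^*$.

Let $\VV$ be the space of operators on $\cH$, and let
\[
\mathcal B=\{G:GG^*\preceq\sigma\text{ for some }\sigma\in\cS\}=\{\sqrt\sigma L:\sigma\in\cS,\ L\text{ a contraction}\}.
\]
This set is compact and invariant under phases. It is convex by~\eqref{eq:cs}. It contains a neighbourhood of $0$, because some $\sigma$ is positive definite. So it is the unit ball of a norm on $\VV$. The functional $G\mapsto\tr BG$ has dual norm $\max_\sigma\|B\sqrt\sigma\|_1$.

The operator $\sqrt{\bar\omega}$ commutes with all permutations, so it is a symmetric tensor in $\VV^{\otimes n}$. Lemma~\ref{lem:leray} and~\eqref{eq:m1} give
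\begin{equation}\label{eq:expand}
\sqrt{\bar\omega}=g\sum_jp_ja_j\,G_j^{\otimes n},\qquad|a_j|\le1,\qquad G_j=\sqrt{\sigma_j}L_j\in\mathcal B.
\end{equation}
Only the scalars $a_j$ depend on $\omega$. By~\eqref{eq:cs},
\[
\bar\omega\preceq g^2\sum_jp_j(G_jG_j^*)^{\otimes n}\preceq g^2\sum_jp_j\sigma_j^{\otimes n}.
\]
The operators $\sigma^{\otimes n}$ are symmetric tensors of Hermitian matrices and have trace one. They lie in a real affine space of dimension $g-1$. By Carath\'eodory's theorem, the mixture can be rewritten with at most $g$ terms. The last sentence of the theorem follows from Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
The first inequality holds because uniform observers are observers. For the second, let $\Psi$ be a final vector with marginal $\omega$ and advantage $\delta$. The state
\[
\Xi=\frac1{n!}\sum_\pi\pi\kb\Psi\Psi\pi^*\otimes\kb\pi\pi,
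\]
where $\pi$ permutes the memories, is an extension of $\bar\omega$. Since the coordinators are symmetric, $\|(\Delta\otimes\id)\Xi\|_1=2\delta$.

For an operator $G$, put $\operatorname{vec}G=\sum_iG\ket i\otimes\ket i$. This vector purifies $GG^*$, and $\operatorname{vec}(GL)=(I\otimes L^{\mathsf T})\operatorname{vec}G$. Let $\Phi=\operatorname{vec}\sqrt{\bar\omega}$. By Fact~\ref{fact:pur},
\[
2\delta\le\|(\Delta\otimes\id)(\kb\Phi\Phi)\|_1.
\]
By Lemma~\ref{lem:single}, each $\psi_j=\operatorname{vec}\sqrt{\sigma_j}$ is the final vector of a single-session observer. Equation~\eqref{eq:expand} becomes
\[
\Phi=g\sum_jp_ja_j\,(I\otimes L_j^{\mathsf T})^{\otimes n}\psi_j^{\otimes n}.
\]
Put $T_{ij}=(\Delta\otimes\id)(\kb{\psi_i}{\psi_j}^{\otimes n})$. Multiplication by contractions on the observer's side commutes with $\Delta\otimes\id$ and does not increase the trace norm. Hence
\[
2\delta\le g^2\sum_{i,j}p_ip_j\|T_{ij}\|_1.
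\]
Now take the uniform observer built from $\psi_i$ and $\psi_j$. Applying $\Delta\otimes\id$ to its final state gives a block matrix over the control qubit,
\[
M=\frac12\begin{pmatrix}T_{ii}&T_{ij}\\T_{ij}^*&T_{jj}\end{pmatrix}.
\]
Its off-diagonal part is $(M-JMJ)/2$ with $J=\operatorname{diag}(I,-I)$, and has trace norm $\|T_{ij}\|_1$. So $\|T_{ij}\|_1\le\|M\|_1\le2\du_n$. Therefore $\delta\le g^2\du_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
\emph{Lower bound.} Let $z\in\cZ$ come from $\sigma,\sigma',Y$. Purify the block matrix in the definition of $\cZ$ as $\ket0\otimes\psi+\ket1\otimes\psi'$. Then $\psi$ and $\psi'$ purify $\sigma$ and $\sigma'$, so they are final vectors of single-session observers, and $z_x=\bra{\psi'}\Gamma_x\otimes I\ket\psi$.

Take $z^{(1)},\dots,z^{(n)}\in\cZ$. Run the pair of strategies for $z^{(i)}$ against copy $i$, all under one control qubit, and discard everything else. Given output $o$, the difference of the two unnormalised states of the control is a Hermitian $2\times2$ matrix with off-diagonal entry $\frac12\varphi_o(z^{(1)}\otimes\dots\otimes z^{(n)})$. As in the previous proof, its trace norm is at least twice the modulus of this entry. Hence
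\begin{equation}\label{eq:lower}
\tfrac12\sum_o|\varphi_o(z^{(1)}\otimes\dots\otimes z^{(n)})|\le\delta_n.
\end{equation}
When all the $z^{(i)}$ are equal the observer is uniform, so $D_n\le\du_n$.

\emph{Upper bound.} Let $\VV\subseteq\CC^X$ be the image of the linear map $Y\mapsto(\tr\Gamma_xY)_x$. The set $\cZ$ is compact, convex and invariant under phases. It contains a neighbourhood of $0$ in $\VV$, because some $\sigma$ is positive definite. So it is the unit ball of a norm on $\VV$.

Write a functional on $\VV$ as $c(z)=\sum_xc_xz_x$, and put $B=\sum_xc_x\Gamma_x$. By Fact~\ref{fact:fid},
\[
\|c\|=\max_{\sigma,\sigma',L}|\tr B\sqrt\sigma L\sqrt{\sigma'}|=\max_{\sigma,\sigma'}\|\sqrt{\sigma'}B\sqrt\sigma\|_1.
\]
Fix an observer with final vector $\Psi$. By duality for the trace norm, there are Hermitian contractions $L_o$ on $E$ such that its advantage equals $\frac12\sum_o\varphi_o(w_o)$, where
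\[
w_o(x_1,\dots,x_n)=\bra\Psi\Gamma_{x_1}\otimes\dots\otimes\Gamma_{x_n}\otimes L_o\ket\Psi.
\]
The tensor $w_o$ is the image of $\tr_E[(I\otimes L_o)\kb\Psi\Psi]$, so it lies in $\VV^{\otimes n}$. By~\eqref{eq:m2}, $|c^{\otimes n}(w_o)|\le\|c\|^n$.

The coordinators only count, so $\varphi_o(w_o)=\varphi_o(\sym w_o)$. The data $p_j,z_j,c_j$ of Lemma~\ref{lem:leray} do not depend on $o$. Therefore
\[
\tfrac12\sum_o\varphi_o(w_o)\le g(n,\dim\VV)\sum_jp_j\,\tfrac12\sum_o|\varphi_o(z_j^{\otimes n})|\le g(n,k)\,D_n.\qedhere
\]
\end{proof}

\section{Proofs about Decidability}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Let $\VV$ be the span of $\cZ$. Since $\cZ$ is semialgebraic over the algebraic numbers, we can compute a basis $e_1,\dots,e_m$ of $\VV$ consisting of algebraic points of $\cZ$.

The function $\varphi_o$ is the difference of two weighted automata over $X$. By taking linear combinations of their transition matrices, we obtain a weighted automaton over $\{1,\dots,m\}$ that maps the word $j_1\dots j_n$ to $\varphi_o(e_{j_1}\otimes\dots\otimes e_{j_n})$. Minimise it~\cite[Chapter 2]{BR}, and extend its transition matrices linearly to $\VV$. This gives a row $\mathbf a_o$, a column $\mathbf b_o$ and a linear matrix function $A_o$ with
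\[
\varphi_o(z^{(1)}\otimes\dots\otimes z^{(n)})=\mathbf a_oA_o(z^{(1)})\cdots A_o(z^{(n)})\mathbf b_o\qquad(z^{(i)}\in\VV).
\]
By minimality, the rows $\mathbf a_oA_o(e_{j_1})\cdots A_o(e_{j_t})$ span the whole row space, and likewise for the columns $A_o(e_{j_1})\cdots A_o(e_{j_t})\mathbf b_o$. Outputs whose minimal automaton has dimension zero are ignored.

Consider the following condition: for every $o$ and every $z\in\cZ$, all eigenvalues of $A_o(z)$ have modulus below one. It is first-order over the reals, and hence decidable. We show that it is equivalent to $\delta_n\to0$.

Suppose that it holds. By compactness, all these eigenvalues lie strictly inside a circle of some radius $\kappa<1$, on which the resolvents are uniformly bounded. Cauchy's formula gives $\|A_o(z)^n\|=O(\kappa^n)$ uniformly on $\cZ$. So $D_n=O(\kappa^n)$, and $\delta_n\le2^{-\Omega(n)}$ by Theorem~\ref{thm:counting}.

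Conversely, suppose that $\delta_n\to0$, and let $z\in\cZ$. Apply~\eqref{eq:lower} to a fixed sequence of basis vectors, followed by $n$ copies of $z$, followed by another fixed sequence of basis vectors. This shows that $\mathbf aA_o(z)^n\mathbf b\to0$ for all the spanning rows $\mathbf a$ and columns $\mathbf b$. Hence $A_o(z)^n\to0$, and the condition holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presburger}]
Let $\cP=\{(\tr\Gamma_x\sigma)_x:\sigma\in\cS\}$, a compact convex semialgebraic set of distributions. By Lemma~\ref{lem:product}, an outcome that has probability zero throughout $\cP$ never occurs. Remove such outcomes from $X$ and restrict $L$ accordingly. Then some $p^\circ\in\cP$ has full support.

By~\cite{GS}, we can write $L$ effectively as a finite union of sets $b+\NN v_1+\dots+\NN v_t$ with $b,v_i\in\NN^X$. For each of them we decide whether the real cone generated by $v_1,\dots,v_t$ meets $\cP$.

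Suppose that the cone misses $\cP$. By separation, there is a real vector $\lambda$ with $\lambda\cdot v_i\ge0$ for all $i$ and $\lambda\cdot p\le-1$ for all $p\in\cP$. Every count vector $m$ in this component satisfies $\lambda\cdot m\ge\lambda\cdot b$. Apply Lemma~\ref{lem:product} to $A=\sum_xe^{\varepsilon\lambda_x}\Gamma_x$. By Markov's inequality, the component has probability at most
\[
e^{-\varepsilon\lambda\cdot b}\,h(A)^n\le e^{-\varepsilon\lambda\cdot b}\bigl(1-\varepsilon+O(\varepsilon^2)\bigr)^n.
\]
This is exponentially small for a small fixed $\varepsilon>0$. So if no cone meets $\cP$, then $a_n(L)\le2^{-\Omega(n)}$.

Suppose instead that $p=\sum_i\mu_iv_i\in\cP$ with $\mu_i\ge0$. For large $T$, the vector $m=b+\sum_i\lfloor T\mu_i\rfloor v_i$ lies in $L$. Its entries sum to some $n=T+O(1)$, and $m/n=p+O(1/n)$. Use the i.i.d.\ attack with law $p'=(1-1/n)p+p^\circ/n\in\cP$. The relative entropy, in natural units, satisfies
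\[
D(m/n\,\|\,p')\le\sum_x\frac{(m_x/n-p'_x)^2}{p'_x}=O(1/n),
\]
since $p'_x=\Omega(1/n)$. By the method of types, the counts equal $m$ with probability at least $(n+1)^{-k}e^{-nD(m/n\|p')}=\Omega(n^{-k})$.
\end{proof}

\section{Proofs about Entropy}

By its definition, $N_\alpha$ is positively homogeneous, monotone in each $\rho_s$, and invariant under relabelling of $s$. We use three further properties, which are standard facts about $H_\alpha^\uparrow$ for $\alpha>1$~\cite[Chapter 5]{Tom}.
\begin{itemize}
\item \emph{Data processing.} $N_\alpha$ does not increase under a channel on $E$, and it is invariant under isometries. In particular, $Q(\omega)$ does not depend on the purification.
\item \emph{Classical conditioning.} $N_\alpha\bigl((\bigoplus_j\rho_{s,j})_s\bigr)=\sum_jN_\alpha\bigl((\rho_{s,j})_s\bigr)$.
\item \emph{Additivity.} $N_\alpha\bigl((\rho_s\otimes\rho'_{s'})_{s,s'}\bigr)=N_\alpha\bigl((\rho_s)_s\bigr)\,N_\alpha\bigl((\rho'_{s'})_{s'}\bigr)$.
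\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The function $Q$ is non-negative, positively homogeneous, invariant under permutations and multiplicative on tensor products. Put $q=\sup_{\sigma\in\cS}Q(\sigma)$. Since $\sigma^{\otimes n}\in\cS_n$, the supremum over $\cS_n$ is at least $q^n$.

For positive operators $\omega_1,\dots,\omega_m$ we claim that
\begin{equation}\label{eq:Q}
\sum_jQ(\omega_j)\le Q\Bigl(\sum_j\omega_j\Bigr)\le m\sum_jQ(\omega_j).
\end{equation}
Purify the sum by $\Psi=\sum_j\Psi_j\otimes\ket j$, where $\Psi_j$ purifies $\omega_j$. Measuring $j$ gives the first inequality, by data processing and classical conditioning. The second follows from
\[
\kb\Psi\Psi\preceq m\sum_j\kb{\Psi_j}{\Psi_j}\otimes\kb jj,
\]
by monotonicity and classical conditioning.

The first inequality shows that $Q$ is monotone and that $Q(\omega)\le Q(\bar\omega)$. For $\omega\in\cS_n$, Theorem~\ref{thm:definetti} and the second inequality now give
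\[
Q(\omega)\le g^2\,Q\Bigl(\sum_{j=1}^mp_j\sigma_j^{\otimes n}\Bigr)\le g(n,d^2)^3\,q^n.
\]
Running the same observer $t$ times independently shows that $\omega^{\otimes t}\in\cS_{nt}$. Hence
\[
Q(\omega)^t\le g(nt,d^2)^3\,q^{nt}.
\]
Take $t$th roots and let $t\to\infty$ to obtain $Q(\omega)\le q^n$. For $w\equiv1$, classical conditioning gives $Q=2^{-\beta H^\uparrow_\alpha(S^n|U^nE)}$, which yields the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:key}]
We use three published results about a classical $S$ with quantum side information $E$.
\begin{enumerate}
\item For $1<\alpha\le2$, hashing $S$ to $\ell$ bits with a public pairwise independent function gives a state at trace distance at most $2^{\beta(\ell-H_\alpha^\uparrow(S|E))}$ from one with a uniform independent key~\cite{Dup}.
\item For $1<\alpha<1+1/\log(1+2|S|)$, we have $H^\uparrow_\alpha(S|E)\ge H(S|E)-(\alpha-1)\log^2(1+2|S|)$~\cite[Appendix B]{DFR}.
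\item For i.i.d.\ states, hashing at a rate above $H(S|E)$ gives a distance that tends to $1$. This is the converse for randomness extraction combined with asymptotic equipartition~\cite[Chapters 6 and 7]{Tom}.
\end{enumerate}

The function $\eta$ is continuous. It is also convex: measuring the index $j$ in a purification $\sum_j\sqrt{p_j}\,\psi_j\otimes\ket j$ of a mixture can only increase $H(S|UE)$. By the minimax theorem,
\[
R(F)=\sup_{\lambda\in\mathbb R^U}\ \min_{\sigma\in\cS,\ p\in F}\bigl(\eta(\sigma)+\lambda\cdot(p-p_\sigma)\bigr).
\]
Let $R<R(F)$. Then there are $\lambda$ and $\varepsilon>0$ such that, with $\mu=\min_{p\in F}\lambda\cdot p$,
\[
\lambda\cdot p_\sigma-\eta(\sigma)\le\mu-R-\varepsilon\qquad\text{for all }\sigma\in\cS.
\]
Take $w(u)=2^{\beta\lambda_u}$. For one session,
\[
Q(\sigma)=\sum_up_\sigma(u)\,2^{\beta(\lambda_u-H_\alpha^\uparrow(S|E,\,U=u))}.
\]
The conditional entropies lie between $0$ and $\log|S|$. Result (2) and a Taylor expansion in $\beta$ therefore give, uniformly in $\sigma$,
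\[
\log Q(\sigma)\le\beta\bigl(\lambda\cdot p_\sigma-\eta(\sigma)\bigr)+O(\beta^2)\le\beta(\mu-R-\varepsilon)+O(\beta^2).
\]
Every accepted $\mathbf u$ satisfies $w(u_1)\cdots w(u_n)\ge2^{\beta\mu n}$, and the two coordinators agree on the other values of $\mathbf u$. Apply result (1) for each accepted $\mathbf u$, and then Theorem~\ref{thm:entropy}. The advantage of any observer is at most
\[
2^{\beta Rn}\sum_{\mathbf u\text{ accepted}}N_\alpha\bigl((\rho_{\mathbf s,\mathbf u})_{\mathbf s}\bigr)\le2^{\beta(R-\mu)n}\,Q(\omega)\le2^{-n(\beta\varepsilon-O(\beta^2))}.
\]
Choosing a small fixed $\beta>0$ proves the first claim.

For the second, use the i.i.d.\ attack given by $\sigma$. By the law of large numbers, it is accepted with probability tending to one. Its advantage thus differs by $o(1)$ from its advantage when the test is omitted. The latter tends to one by result (3), with side information $UE$.
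\end{proof}

\end{document}
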